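# A one-page proof of the decay of periodic entropy solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Debussche and Vovelle proved that an entropy solution of a scalar conservation law on the torus converges to its mean if the flux is non-degenerate near the mean. We give a short proof directly from Kruzhkov's inequalities. We differentiate a product of two Fourier coefficients and divide the resulting determinant by its extreme value. At no extra cost, the argument gives Panov's optimal version of the theorem for merely continuous fluxes, which he proved using H-measures.

## 1. The theorem and earlier work

Let $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, let $A:\mathbb R\to\mathbb R^d$ be continuous, and consider

$$\partial_tu+\operatorname{div}A(u)=0,\qquad u(0)=u_0\in L^\infty(\mathbb T^d).$$

Put $q(v,c)=\operatorname{sgn}(v-c)\,(A(v)-A(c))$. An *entropy solution* [7] is a bounded function $u\in C([0,\infty);L^1(\mathbb T^d))$ with $u(0)=u_0$ such that, for every $c\in\mathbb R$,

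$$m_c:=-\partial_t|u-c|-\operatorname{div}q(u,c)\ \ge 0\quad\text{in }\mathcal D'((0,\infty)\times\mathbb T^d).\tag{1}$$

Write $\bar u=\int u_0\,dx$. The main theorem of Debussche and Vovelle is the following.

**Theorem A** ([4, Theorem 2]). *Let $A\in C^1$. Suppose that, for some Borel neighbourhood $E$ of $\bar u$,*

$$\sup_{g,\zeta}\int_E\left|\frac1T\int_0^T\big\langle g(\cdot-tA'(\xi)),\,g(\cdot-tA'(\zeta))\big\rangle_{L^2}\,dt\right|d\xi\ \xrightarrow[T\to\infty]{}\ 0,\tag{DV}$$

*where the supremum is over $\zeta\in E$ and over $g\in L^2(\mathbb T^d)$ of mean zero and norm one. Then $u(t)\to\bar u$ in $L^p(\mathbb T^d)$ as $t\to\infty$, for every $1\le p<\infty$.*

In [4], solutions are defined by the kinetic formulation, which yields (1), as noted there. The flux in [4] may also contain an additive divergence-free field depending only on $x$. Such a field drops out of both the equation and (1).

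The strongest known form of the result is due to Panov.

**Theorem B** ([10]). *Let $A$ be continuous. Suppose that*

$$\text{for every }k\in\mathbb Z^d\setminus\{0\},\quad k\cdot A\text{ is not affine on any neighbourhood of }\bar u.\tag{ND}$$

*Then $u(t)\to\bar u$ in $L^p(\mathbb T^d)$ as $t\to\infty$, for every $1\le p<\infty$.*

Condition (ND) is also necessary for the decay of all solutions with mean $\bar u$ [10].

**Theorem B implies Theorem A.** If (ND) fails, then for some $k\ne0$ the function $k\cdot A'$ is constant on a nonempty open interval $J\subset E$. Take $g(x)=\sqrt2\cos(2\pi k\cdot x)$ and $\zeta\in J$. For $\xi\in J$ the two translates of $g$ in (DV) coincide, so their inner product is $1$. The supremum is therefore at least $|J|$ for every $T$, and (DV) fails. ∎

### Previous proofs

Decay results in one and two dimensions go back to Lax [8] and Engquist–E [5]. In general dimension, the main proofs are these.

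* Chen and Frid [1] use self-similar rescaling and compactness of the solution operator.
* Chen and Perthame [2] use the kinetic formulation, velocity averaging and a space-time Fourier transform. They allow degenerate diffusion, but assume non-degeneracy on the whole range of $u$.
* Debussche and Vovelle [4] use the kinetic formulation and compactness of the orbit to construct a limiting solution, which they identify by a uniqueness theorem for measure-valued solutions. They then apply a homogenization estimate for free transport and a separate lemma localizing the hypothesis near $\bar u$.
* Dafermos [3] proves Theorem B for $C^2$ fluxes. His Remark 2.1 treats $C^1$ fluxes under a condition stronger than (ND), which still covers Theorem A. For the content of [3] I rely on the account in [10, §1].
* Panov treats continuous fluxes, first under a global hypothesis [9] and then under (ND) [10]. His proof rests on a localization principle for H-measures with continuous indices.

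### What is new

The contribution of this note is the proof, not the statements. It constructs no limiting solution and uses no kinetic equation, strong compactness theorem, ergodic theorem or H-measure. It never differentiates the flux.

The only tools taken from elsewhere are weak compactness of probability measures on a compact set, the product rule for continuous BV functions of one variable, and the Fejér kernel. Section 2 proves the textbook facts about entropy solutions that we need, so no result on conservation laws is assumed. Section 3 is the proof itself.

## 2. Three standard consequences of (1)

Fix $R>0$ with $|u|\le R$. Integrals in $x$, $y$ and $h$ are over $\mathbb T^d$.

**(a)** *The function $t\mapsto\|u(t)-c\|_1$ is nonincreasing, $m_c$ is a finite measure on $(0,\infty)\times\mathbb T^d$, and $\int u(t,x)\,dx=\bar u$.*

A nonnegative distribution is a measure. Testing (1) with functions of $t$ alone gives the monotonicity and shows that $m_c$ has total mass at most $\|u_0-c\|_1$. Monotonicity for $c=R$ and $c=-R$ gives conservation of the mean.

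**(b)** *For $a<b$, let $\tau_{a,b}(v)=\min(b,\max(a,v))$. Then*

$$\partial_t\tau_{a,b}(u)+\operatorname{div}A(\tau_{a,b}(u))=\tfrac12(m_b-m_a),$$

*which is a finite measure.*

This follows from the identities

$$2\tau_{a,b}(v)=|v-a|-|v-b|+a+b,$$

$$2A(\tau_{a,b}(v))=q(v,a)-q(v,b)+A(a)+A(b).$$

**(c)** *For every smooth $\rho\ge0$ on $\mathbb T^d$ and every $t\geq 0$,*

$$\iint\rho(x-y)\,|u(t,x)-u(t,y)|\,dx\,dy\ \le\ \omega(\rho):=\iint\rho(x-y)\,|u_0(x)-u_0(y)|\,dx\,dy.$$

This is an averaged form of Kruzhkov's $L^1$ contraction. To prove it, set

$$G(t,s)=\iint\rho(x-y)\,|u(t,x)-u(s,y)|\,dx\,dy,$$

$$H(t,s)=\iint\nabla\rho(x-y)\cdot q(u(t,x),u(s,y))\,dx\,dy.$$

Inequality (1) in the variables $(t,x)$, with $c=u(s,y)$, gives $\partial_tG\le H$ in distributions. Since $q$ is symmetric, (1) in the variables $(s,y)$, with $c=u(t,x)$, gives $\partial_sG\le-H$. Hence $(\partial_t+\partial_s)G\le0$. As $G$ is continuous on $[0,\infty)^2$, we get $G(t,t)\le G(0,0)$.

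## 3. Proof of Theorem B

Replacing $u$ by $u-\bar u$ and $A$ by $A(\cdot+\bar u)-A(\bar u)$, and enlarging $R$, we may assume that $\bar u=0$ and $A(0)=0$.

By weak compactness, there are times $T_j\to\infty$ and a probability measure $\mu$ on $\mathbb T^d\times[-R,R]^2$ such that, for every continuous $F$,

$$\int F(h,v,w)\,d\mu=\lim_{j\to\infty}\frac1{T_j}\int_0^{T_j}\!\!\iint F\big(x-y,\,u(t,x),\,u(t,y)\big)\,dx\,dy\,dt.\tag{2}$$

By (a), $\|u(t)\|_1$ decreases to a limit $\ell$, and the positive and negative parts of $u(t)$ each have integral $\frac12\|u(t)\|_1$. Thus $\int v^+w^-\,d\mu=\ell^2/4$. Since $\|u(t)\|_p^p\le R^{p-1}\|u(t)\|_1$, it suffices to prove that

$$\mu(S)=0,\qquad\text{where } S=\{(h,v,w):\ v>0>w\}.$$

Steps 1 and 2 show that opposite signs are equally likely at all separations $h$. Step 3 shows that they are unlikely at small separations.

**Step 1. The product rule.** Fix $k\in\mathbb Z^d\setminus\{0\}$ and put

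$$e_k(x)=e^{2\pi ik\cdot x},\qquad f=k\cdot A,\qquad D(v,w)=wf(v)-vf(w).$$

Given $\alpha<0<\beta$, let $P=\tau_{0,\beta}$ and $N=\tau_{\alpha,0}$, and define

$$z_+(t)=\int e_k(x)\,P(u(t,x))\,dx,\qquad z_-(t)=\int e_{-k}(y)\,N(u(t,y))\,dy.$$

These functions are bounded and continuous. By (b),

$$z_+'=2\pi i\int e_k\,f(P(u))\,dx+\lambda_+,\qquad z_-'=-2\pi i\int e_{-k}\,f(N(u))\,dy+\lambda_-,$$

where $\lambda_\pm$ are finite complex measures on $(0,\infty)$. In particular $z_\pm$ have bounded variation on bounded intervals, and

$$(z_+z_-)'=2\pi i\iint e_k(x-y)\,D\big(P(u(t,x)),N(u(t,y))\big)\,dx\,dy+z_-\lambda_++z_+\lambda_-.$$

Integrate over $(0,T_j)$ and divide by $T_j$. The left side and the last two terms contribute $O(1/T_j)$. By (2),

$$\int e_k(h)\,D(P(v),N(w))\,d\mu=0.\tag{3}$$

**Step 2. The choice of $\alpha$ and $\beta$.** Let $\delta>0$. The function $D$ does not vanish identically on the square $[0,\delta]\times[-\delta,0]$. Otherwise $f(v)/v=f(w)/w$ whenever $-\delta\le w<0<v\le\delta$, so $f$ would be linear on $[-\delta,\delta]$, contrary to (ND).

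Let $(\beta,\alpha)$ maximize $|D|$ on this square. Since $f(0)=0$, the function $D$ vanishes on both axes, so $\alpha<0<\beta$. With these truncation levels, set

$$\Psi_\delta(v,w)=\frac{D(P(v),N(w))}{D(\beta,\alpha)}.$$

This function has three properties:

* $|\Psi_\delta|\le1$, by maximality;
* $\Psi_\delta=0$ if $v\le0$ or $w\ge0$, since then $P(v)=0$ or $N(w)=0$;
* $\Psi_\delta=1$ if $v\ge\delta$ and $w\le-\delta$, since then $P(v)=\beta$ and $N(w)=\alpha$.

Hence $\Psi_\delta\to\mathbf 1_S$ at every point as $\delta\to0$. By (3) and dominated convergence,

$$\int_S e_k(h)\,d\mu=0\qquad\text{for every }k\in\mathbb Z^d\setminus\{0\}.\tag{4}$$

**Step 3. Small separations.** Let $\rho_n$ be the Fejér kernels on $\mathbb T^d$. They are nonnegative trigonometric polynomials with integral $1$ that concentrate at $0$. We have

$$\int_S\rho_n(h)\,d\mu=\mu(S),\qquad\int\rho_n(h)\,g(v)\,d\mu=\int g(v)\,d\mu$$

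for every bounded Borel function $g$. The first identity follows from (4). For continuous $g$, the second follows by integrating first in $y$ in (2). It extends to Borel $g$ because finite measures on $[-R,R]$ are determined by their integrals of continuous functions.

For $\varepsilon>0$ we have the pointwise inequality

$$\mathbf 1_S\le\mathbf 1_{\{0<v<\varepsilon\}}+\frac{|v-w|}{\varepsilon}.$$

Integrate it against $\rho_n(h)\,d\mu$. The two identities above, together with (2) and (c), give

$$\mu(S)\le\mu\{0<v<\varepsilon\}+\frac{\omega(\rho_n)}{\varepsilon}.$$

By continuity of translations in $L^1$,

$$\omega(\rho_n)=\int\rho_n(h)\,\|u_0(\cdot+h)-u_0\|_1\,dh\longrightarrow0.$$

Let $n\to\infty$ and then $\varepsilon\to0$. The sets $\{0<v<\varepsilon\}$ decrease to the empty set, so $\mu(S)=0$. This proves Theorem B, and hence Theorem A. ∎

## 4. Origin of the ideas

The time average (2) is the Krylov–Bogolyubov construction, applied to two-point statistics. Identity (3) is a single-frequency relative of Varadhan's interaction identity (see Golse–Perthame [6, §2]), of the Kármán–Howarth relation, and of Tartar's commutation relation [11]. Panov's localization argument [10] also truncates to small one-sided intervals and selects an extremal point of the flux. The proof of (c) is Kruzhkov's doubling of variables.

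The step that I believe to be new is Step 2. Truncate on opposite sides of the mean, at the levels that maximize $|wf(v)-vf(w)|$. The normalized determinant then converges boundedly to $\mathbf 1_{\{v>0>w\}}$, a limit that depends on neither the flux nor the frequency. This is why the proof needs no regularity of $A$ beyond continuity, no estimate uniform in $k$, and no separate localization lemma.
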